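\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fs}{\mathfrak s}
\newcommand{\Int}{\operatorname{int}}

\title{Knot traces and smooth structures on collarable ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bi\v zaca and Etnyre that there are
infinitely many smooth structures on $M\times\R$, for every compact 3-manifold
$M$, and on open 4-manifolds with a topologically collarable end. The proof
counts disjoint smooth copies of a single knot trace, and bounds their number by
a Heegaard Floer correction term.
\end{abstract}

\maketitle

There is a familiar quick way to produce an exotic $\R^4$. Take a knot that is
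topologically but not smoothly slice, embed its trace topologically in $\R^4$,
and extend the smooth structure of the trace over the rest; see [G1] and
[GS, \S9.4]. The result is exotic because it contains a smooth copy of the trace.

In this note we show that \emph{counting} such copies proves the main results of
Bi\v zaca and Etnyre [BE, Theorems 4 and 5]. They keep their numbers below. The
original proof builds an exotic $\R^4$ from Casson handles in the K3 surface,
forms end-sums, embeds them in closed spin manifolds, and applies Furuta's $10/8$
theorem. For general collarable ends it also builds a periodic end. None of these
steps occurs here. Instead we show that a compact piece of a smoothing of
$M\times\R$ has room for only a bounded number of traces, and that the bound
depends only on the boundary of the piece.

The bound comes from the twisted correction term $\underline d$ of Behrens and
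Golla [BG], taken with $\mathbb Z/2$ coefficients. For a closed connected oriented
3-manifold $Y$ with a torsion spin$^c$ structure $\ft$, they consider the rational
number
$$\delta(Y,\ft)=4\,\underline d(Y,\ft)+2b_1(Y).$$
It vanishes for $S^3$, and we need only the following properties of it.
\begin{enumerate}
\item[(a)] It is additive under connected sum [BG, Proposition 3.7].
\item[(b)] Let $(V,\fs)$ be a smooth connected negative semidefinite spin$^c$
cobordism from $(Y,\ft)$ to $(Y',\ft')$, with $\ft$ and $\ft'$ torsion. If
$H_1(Y;\Q)\to H_1(V;\Q)$ is injective, then
$c_1^2(\fs)+b_2^-(V)\le\delta(Y',\ft')-\delta(Y,\ft)$ [BG, Theorem 4.1].
\item[(c)] For $0$-surgery on a knot $K$, with its unique torsion spin$^c$
structure, $\delta=4\,d(S^3_{-1}(K))$, where $d$ is the usual Ozsv\'ath--Szab\'o
correction term [BG, Example 3.9].
\end{enumerate}
We write $\delta(Y)$ for the maximum of $\delta(Y,\ft)$ over the finitely many
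torsion spin$^c$ structures. If $Y$ is disconnected, we add these maxima over its
components. By (a),
$\delta(Y\# Y')=\delta(Y)+\delta(Y')=\delta(Y\sqcup Y')$.

From topology we use the two theorems behind the quick construction.
\begin{enumerate}
\item[(d)] (Freedman) A knot with Alexander polynomial $1$ bounds a topological
disc in $B^4$ with a product neighborhood [FQ, 11.7B and 9.3].
\item[(e)] (Quinn) A connected noncompact topological 4-manifold, with or without
boundary, has a smooth structure [Q], [FQ, 8.2].
\end{enumerate}

The idea of filling a collar with copies of one compact manifold and cutting it
off at different levels is taken from [BE]; Taylor [Tay] uses a similar
exhaustion. Twisted correction terms were applied to hypersurfaces of
4-manifolds by Levine and Ruberman [LR].

\subsection*{Construction and properties of $T$}
Let $D$ be the untwisted positive Whitehead double of the right-handed trefoil.
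Its Alexander polynomial is $1$, and $d(S^3_{+1}(D))=-2$ by [Tan, Theorem 2]. Let
$K$ be the mirror image of $D$, and let $T$ be the 4-ball with a $0$-framed
2-handle attached along $K$. Since $d$ changes sign with the orientation, (c)
gives
$$\delta(\partial T)=8.$$
A \emph{copy of $T$} in a smooth 4-manifold $U$ is a smooth submanifold of
$\Int U$ diffeomorphic to $T$. Let $\nu(U)\in\{0,1,\dots,\infty\}$ be the supremum
of the number of pairwise disjoint copies. This is a diffeomorphism invariant
of $U$.

\begin{theorem}
Let $W$ be a compact smooth spin 4-manifold with no closed components and with
identically zero intersection form. If $W$ contains $n$ disjoint copies of $T$,
each embedded preserving orientation, then $8n\le\delta(\partial W)$.
\end{theorem}

\begin{proof}
Both sides add over components, so let $W$ be connected. We may also assume that
$\partial W$ is connected. Indeed, drilling out arcs that miss the copies of $T$
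replaces the boundary components by their connected sum, and this preserves both
the hypotheses and $\delta(\partial W)$.

Join the copies of $T$ by thickened arcs to form their boundary connected sum
$C\subset\Int W$, which is a ball if $n=0$. Then $V=W-\Int C$ is a connected
cobordism from $\partial C$ to $\partial W$. As $H_1(C)=0$, the Mayer--Vietoris
sequence with rational coefficients reads
$$H_2(W)\longrightarrow H_1(\partial C)\longrightarrow H_1(V).$$
The first arrow factors through the map
$H_2(W)\to H_2(C,\partial C)\cong H_2(C)^*$, which is given by intersection
numbers in $W$ and so is zero. Hence the second arrow is injective. Apply (b) to
$V$ with the spin$^c$ structure induced by its spin structure. The left side of
(b) is zero, and $\partial C=\#_n\partial T$ has only one torsion spin$^c$
structure. Therefore $8n=\delta(\partial C)\le\delta(\partial W)$.
\end{proof}

A tilde will denote the orientation double cover, with its canonical orientation.
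For an orientable manifold this is two oppositely oriented copies.

\begin{corollary}
Let $M$ be a closed 3-manifold. If a compact smooth 4-manifold $W$ embeds
topologically in $M\times\R$, then $8\,\nu(W)\le\delta(\widetilde{\partial W})$.
\end{corollary}

\begin{proof}
The interior of $\widetilde W$ is homeomorphic to an open subset of
$\widetilde M\times\R$. The latter is parallelizable and Stiefel--Whitney classes
are topological invariants, so $\widetilde W$ is spin. It has no closed
components. Its intersection form is zero, because any two cycles in
$\widetilde M\times\R$ can be translated apart. Finally, each copy of $T$ in $W$
has one orientation preserving lift. Apply Theorem 1 to $\widetilde W$.
\end{proof}

The next statement is the quick construction, carried out in many charts at once.

\begin{proposition}
Let $X$ be a topological 4-manifold with no compact components, possibly with
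boundary. Let $\{B_i\}$ be a locally finite family in $X$ of disjoint open sets
homeomorphic to $\R^4$. Then $X$ has a smooth structure in which every $B_i$
contains a copy of $T$.
\end{proposition}

\begin{proof}
Split $S^4$ into two balls. By (d), $K$ bounds a disc with a product neighborhood
in the second ball. This neighborhood is a 2-handle attached to the first ball,
with framing $0$ because $H_2(S^4)=0$. After shrinking along a collar of
$\partial T$, we have a topological embedding of $T$ in $\R^4$ with bicollared
boundary.

Place one such image in each $B_i$ and delete their interiors from $X$. Each
component of $X$ stays connected, as $\partial T$ is connected, and stays
noncompact, by local finiteness. Smooth what remains by (e). Every homeomorphism
of smooth 3-manifolds is isotopic to a diffeomorphism, so after adjusting the
embeddings in a collar of $\partial T$ we can glue the copies of $T$ back smoothly.
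\end{proof}

\subsection*{Smoothings of $M^3\times\R$}
For special $M$, Gompf [G2] and Ding [Di] found uncountably many smooth structures
on $M\times\R$. The theorem for all compact $M$ is due to Bi\v zaca and Etnyre.
For closed $M$ it was recently reproved by Eli, Hom and Lidman [EHL], who compute
the end Floer homology of end-sums with small exotic $\R^4$'s.

\begin{theorem}
If $M$ is a compact 3-manifold, orientable or not and with or without boundary,
then $M\times\R$ carries infinitely many pairwise nondiffeomorphic smooth
structures.
\end{theorem}

\begin{proof}
By Proposition 3, smooth $M\times\R$ so that $M\times(i-1,i)$ contains a copy of
$T$ for each $i\ge1$. The open subsets $U_n=M\times(0,n)$ are homeomorphic to
$M\times\R$, and $\nu(U_{n+1})\ge\nu(U_n)+1$. So it suffices to show that
$\nu(U_n)$ is finite. For this we may assume that $M$ is closed, after doubling
the smoothed $M\times\R$ along its boundary. The compact set $M\times[0,n]$ then
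lies in a compact smooth 4-dimensional submanifold $W$, and
$\nu(U_n)\le\nu(W)<\infty$ by Corollary 2.
\end{proof}

\subsection*{Smoothings of manifolds with a collarable end}
An end of $X$ is \emph{topologically collarable} if it has an open neighborhood
homeomorphic to $M\times\R$, with $M$ a closed connected 3-manifold, such that the
sets $M\times[t,\infty)$ are closed in $X$ and form a neighborhood basis of the
end. Special $M$ were again treated in [G2] and [Di], and the general case in
[BE]. Other proofs, under additional hypotheses, were given by Taylor [Tay] and
Gompf [G3].

We call two ends of smooth manifolds \emph{diffeomorphic} if there is a
diffeomorphism between open neighborhoods of them under which the sequences
tending to one end correspond to the sequences tending to the other.

\begin{theorem}
Suppose that an open topological 4-manifold $X$ has a topologically collarable
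end, and that only finitely many ends of $X$ are homeomorphic to this one. Then
$X$ carries infinitely many pairwise nondiffeomorphic smooth structures.
\end{theorem}

\begin{proof}
Let $M\times\R\subset X$ be a collar of the end. By Proposition 3, smooth $X$ so
that $M\times(i-1,i)$ contains a copy of $T$ for each $i\ge1$. Put
$E_n=M\times(-\infty,n)$, with the smooth structure induced from $X$, and let
$e_n$ be its upper end.

\emph{We claim that for each $m\ge1$, only finitely many $e_n$ with $n\ge1$ are
diffeomorphic to $e_m$.} Fix a compact smooth 4-dimensional submanifold
$W\subset M\times\R$ with $M\times[0,m]$ in its interior. If $e_n$ is
diffeomorphic to $e_m$, we will replace $M\times[0,m)$ by $M\times[0,n)$ inside
$W$, leaving the boundary unchanged. (A similar exchange is made for exotic
$\R^4$'s in [Tay, Theorem 5.1].)

Restrict the diffeomorphism of ends to some $M\times(a,n)$, and precompose it with
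a homeomorphism $E_n\to M\times(a,n)$ that is the identity near $e_n$. This gives
an open topological embedding $h\colon E_n\to E_m$ that agrees with the
diffeomorphism near $e_n$. Choose $b\in(0,m)$ so close to $m$ that $h^{-1}$ is
defined near $M\times[b,m)$ and is there a smooth embedding into $M\times(0,n)$.
Give the open set
$$O=h(E_n)\,\cup\,\bigl(M\times(b,\infty)\bigr)\ \subset\ M\times\R$$
a new smooth structure: on the first piece use the structure carried over from
$E_n$ by $h$, and on the second keep the old one. The two agree on the overlap,
which is $M\times(b,m)$.

Now let
$$P=(W\cap E_0)\cup\bigl(M\times[0,n)\bigr),\qquad
Q=W\cap\bigl(M\times[b,\infty)\bigr),\qquad W'=h(P)\cup Q.$$
Both $h(P)$ and $Q$ contain $M\times[b,m)$, so $W'$ is a smooth submanifold of
$O$. Its boundary consists of the image under $h$ of the part of $\partial W$
below level $0$, together with the part of $\partial W$ above level $m$. Thus
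$\partial W'$ is diffeomorphic to $\partial W$. Moreover $W'$ is compact: $Q$ is
compact, and a sequence in $P$ with no accumulation point in $P$ tends to $e_n$,
so its image accumulates on $M\times\{m\}\subset Q$. Since $W'$ contains $n$
disjoint copies of $T$ and lies topologically in $M\times\R$, Corollary 2 gives
$8n\le\delta(\widetilde{\partial W})$. The right side does not depend on $n$,
which proves the claim.

The smooth manifolds $X_n=X-\bigl(M\times[n,\infty)\bigr)$ are homeomorphic to
$X$, and $e_n$ is an end of $X_n$. Suppose that infinitely many $X_n$ were
diffeomorphic to one manifold $X'$. The diffeomorphisms would send the $e_n$ to
the finitely many ends of $X'$ of that topological type. Infinitely many $e_n$
would then be diffeomorphic to each other, contrary to the claim. So the $X_n$
represent infinitely many diffeomorphism types.
\end{proof}

\begin{remark}
The finiteness hypothesis can be dropped, an observation credited to Ganzell in
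[G3, \S1]. This also follows from the claim. The collarable ends of $X$ are
isolated, hence countable in number, and we can choose inductively a locally
finite family of disjoint closed collars, one for each. Fill all of them with
copies of $T$ as above. Given finitely many smoothings of $X$, pick a collarable
end of each. By the claim, every collar can be cut at a level where the resulting
end is diffeomorphic to none of those picked. Cutting all the collars in this way
gives a smoothing of $X$ different from the given ones.
\end{remark}

\subsection*{Closing comments and questions}
Any topologically slice knot $K$ with $d(S^3_{-1}(K))>0$ would serve equally well.
Property (b) is the general gauge theoretic input that takes the place of
Furuta's theorem. It applies only to semidefinite manifolds, so our argument does
not recover the separate result [BE, Theorem 1] on exotic $\R^4$'s that fail to
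embed in a given closed spin 4-manifold.

Counting copies of $T$ distinguishes only countably many smooth structures. It
does not decide the conjecture in [BE] that cutting the collar at all real levels
yields uncountably many.

\noindent Numbered statements are cited from the arXiv versions where these are
listed.

\end{document}
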